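# On the long-time behaviour of the new types of 4-wave and N-wave interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $N$-wave type equations whose Lax operators are Hermitian polynomials of degree $k$ in the spectral parameter. The initial data are smooth and compactly supported, and otherwise arbitrary. We prove that every solution is bounded uniformly in time and is exponentially close, between the characteristics, to an explicit dressing of the vacuum. We give a necessary and sufficient spectral condition for a solution to split into free pulses. For Gerdjikov's $so(5)$ 4-wave equations this yields a dichotomy. If the conserved mass is definite, all solutions split. If it is indefinite, then for an open set of data the squared $L^2$-norm grows linearly in time. We compute the mean growth rate exactly.

## 1. Introduction

The classical $N$-wave equations have a Lax pair linear in the spectral parameter $\lambda$. The inverse scattering method describes how their pulses collide and separate [1, 2]. Rigorous long-time asymptotics for generic solutions of the 3-wave equations were given in [3].

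Gerdjikov [4, 5] derived from a Riemann–Hilbert problem (RHP) a larger family of nonlinear evolution equations (NLEE), with Lax pairs of degree $k$ in $\lambda$. The main result of [5] is a Lax representation, with $k=2$, for a 4-wave system with quadratic, cubic and derivative nonlinearities. How its waves interact was left open there. Later papers treated further reductions and soliton solutions of polynomial bundles [6, 7, 8]. To our knowledge, the long-time behaviour of general solutions has not been described for these $N$-wave systems with $k\ge2$.

Here we describe it for all $k$ and all smooth compactly supported data, allowing multiple eigenvalues and spectral singularities. For $k\geq2$ the continuous spectrum contains non-real rays, and these decide whether the waves separate. For the system of [5], separation can fail for an open set of data. The collision then leaves behind an expanding region filled with waves that do not decay.

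We use several known tools:

- the formal diagonalization of [9] and the fundamental analytic solutions (FAS) of [10];
- the dressing method [11], in its unitary form [12];
- Zhou's vanishing lemma [13], which underlies global existence results such as [14];
- triangular refactorization [15], in its $\bar\partial$ form [16];
- the rotation number [17] and its almost additivity [18].

Global existence is a by-product of these tools. The new results are the estimates uniform in time, the splitting criterion and the growth law.

Section 2 contains preliminaries. In Section 3 we adapt the RHP to a sector of the $(x,t)$-plane. Section 4 treats jets of arbitrary order, and Section 5 treats quadratic bundles. In Section 6 we apply the results to the 4-wave equations. We close with a short discussion.

## 2. Preliminaries

### 2.1. Jets of order $k$

Fix real matrices $J=\mathrm{diag}(a_1,\dots,a_n)$ with $a_1>\dots>a_n$ and $K=\mathrm{diag}(b_1,\dots,b_n)$. We write
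$$\mu=\lambda^k,\qquad y=xJ+tK=\mathrm{diag}(y_1,\dots,y_n),\qquad F^*(\lambda)=F(\bar\lambda)^\dagger .$$
The diagonal matrix units are $E_j$. A *strip* is a set $|\mathrm{Im}\,\mu|\le c$ in the $\lambda$-plane, and $\Sigma=\{\mathrm{Im}\,\mu=0\}$.

The unknown $Q=(Q_1,\dots,Q_k)$ consists of off-diagonal anti-Hermitian matrices. With $\xi=\exp\sum_l Q_l\lambda^{-l}$, the Lax pair of [4, 5] is
$$i\psi_x=\mathcal U\psi,\quad i\psi_t=\mathcal V\psi,\qquad \mathcal U=(\mu\,\xi J\xi^{-1})_+,\quad \mathcal V=(\mu\,\xi K\xi^{-1})_+ , \tag{1}$$
where $(\cdot)_+$ is the polynomial part. Thus $\mathcal U^*=\mathcal U$ and $\mathcal V^*=\mathcal V$. The NLEE are
$$i\mathcal U_t-i\mathcal V_x+[\mathcal U,\mathcal V]=0. \tag{2}$$
Let $v_1<\dots<v_r$ be the distinct values of the velocities $v_{ij}=-(b_i-b_j)/(a_i-a_j)$.

Every formal series $\Phi=\mathbf 1+\sum\Phi_l\lambda^{-l}$ factors uniquely, order by order, as the exponential of an off-diagonal series times a diagonal series. We denote the first $k$ coefficients of the exponent by $Q[\Phi]$. They are polynomials in the $\Phi_l$, and they are anti-Hermitian if $\Phi^*\Phi=\mathbf 1$.

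**Lemma 1.** *For smooth $Q(x)$ there is exactly one off-diagonal series $\sum_{l\ge1}Q_l\lambda^{-l}$ whose exponential $\xi$ makes $\xi^{-1}\mathcal U\xi-i\xi^{-1}\xi_x$ diagonal. Its first $k$ coefficients are the given ones, and the others are differential polynomials in $Q$ without constant terms. The resulting diagonal series is $\mu J+O(\lambda^{-1})$. Every formal solution $\Phi=\mathbf 1+O(\lambda^{-1})$ of $i\Phi_x=\mathcal U\Phi-\mu\Phi J$ equals $\xi$ times a diagonal series.*

*Proof.* The coefficient of $\lambda^{k-l}$ is $[J,Q_l]$ plus terms depending on $\mathcal U$ and $Q_1,\dots,Q_{l-1}$. Hence its off-diagonal part determines $Q_l$. With the given $Q_1,\dots,Q_k$, the expression equals $\mu J+O(\lambda^{-1})$ by (1). For the last claim, insert the factorization of $\Phi$ into its equation and use uniqueness. ∎

**Lemma 2.** *A smooth solution of (2) is determined by its initial data. If these vanish for $|x|\ge X$, then for $t\geq0$ the solution vanishes outside $v_1t-X\le x\le v_rt+X$.*

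*Proof.* The off-diagonal parts of the first $k$ coefficients of $\xi^{-1}\xi_t$ have the form $\Theta(Q)Q_t$, where $\Theta$ is unipotent and polynomial in $Q$. The same holds with $x$ in place of $t$. We have $\xi^{-1}\mathcal U_t\xi=\mu[\xi^{-1}\xi_t,J]+O(\lambda^{-1})$, and similarly for $\mathcal V_x$. Conjugating (2) by $\xi$ therefore gives
$$\Theta Q_t+\mathsf v\,\Theta Q_x=F(Q),$$
where $F$ is polynomial and $\mathsf v$ multiplies the $(i,j)$ entries by $v_{ij}$. Multiplication by $\Theta^T$ makes this system symmetric hyperbolic, with constant speeds $v_{ij}$. The standard energy estimate on trapezoids, applied to the difference of two solutions, proves both claims. ∎

### 2.2. Fundamental analytic solutions

From now on $Q(\cdot,0)\in C_c^\infty(\mathbb R)$. Let $\Psi(x,\lambda)$ solve the first equation in (1) at $t=0$, with
$$\Psi=e^{-i\mu Jx}\quad(x\ll0),\qquad \Psi=e^{-i\mu Jx}\,T(\lambda)\quad (x\gg0).$$
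Both $\Psi$ and the scattering matrix $T$ are entire, and $\Psi^*\Psi=T^*T=\mathbf 1$.

**Lemma 3.** *There is a unique meromorphic unipotent upper triangular matrix $S(\lambda)$ such that $TS$ is lower triangular. For every $c>0$ it has finitely many poles in $\mathrm{Im}\,\mu\ge-c$. As $\lambda\to\infty$ in this region, $\Psi Se^{i\mu Jx}\to\mathbf 1$ for each $x$. In every strip, $S=\mathbf 1+O(\lambda^{-\infty})$.*

*Proof.* Let the data be supported in $(-X,X)$. Let $\xi_p$ be obtained by truncating the exponent in Lemma 1 after $k+p$ terms. The gauge transformation by $\xi_p$ turns $\mathcal U$ into $\mu J+\Lambda+\mathcal E$. Here $\Lambda=O(\lambda^{-1})$ is diagonal, $\mathcal E=O(\lambda^{-p})$, and both are supported in $(-X,X)$.

Put $\omega=\mu Jx+\int_{-X}^x\Lambda$. On $[-X,X]$ consider
$$\nu_{ij}(x)=\delta_{ij}-i\int_{x_{ij}}^x e^{-i(\omega_i-\omega_j)(x)+i(\omega_i-\omega_j)(x')}(\mathcal E\nu)_{ij}(x')\,dx',$$
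with $x_{ij}=X$ for $i<j$ and $x_{ij}=-X$ for $i\geq j$. The exponentials are bounded for large $\lambda$ with $\mathrm{Im}\,\mu\ge-c$. So there is a solution $\nu=\mathbf 1+O(\lambda^{-p})$, holomorphic in $\lambda$.

Now $\xi_p\nu e^{-i\omega}$ solves the Lax equation, so it equals $\Psi S$ for some $S(\lambda)$. Evaluation at $x=-X$ shows that $S=e^{-i\mu JX}\nu(-X)e^{i\mu JX}$ is unipotent upper triangular. Evaluation at $x=X$ shows that $TS$ is lower triangular.

Thus $S$ is a Gauss factor of $T$. It is independent of $p$ and $X$, and its entries are ratios of minors of $T$. The estimates follow because $p$ and $X$ can be taken arbitrarily large. ∎

For $I\subset\{1,\dots,n\}$ let $S_I$ consist of the columns of $S$ with indices in $I$. Define
$$p_I=\det (S_I^*S_I),\qquad \Pi_I=S_I(S_I^*S_I)^{-1}S_I^* .$$
These meromorphic functions depend only on the initial data.

The lines $x=v_st$ cut the half-plane $t>0$ into sectors $\Omega_s=\{v_st<x<v_{s+1}t\}$, $0\le s\le r$, where $v_0=-\infty$ and $v_{r+1}=+\infty$. Each sector defines an ordering of the indices: $i\prec j$ if $y_i<y_j$. We put
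$$Z_s=\{\lambda\in\Sigma:\ \mathrm{Im}\,\lambda>0,\ \ \Pi_I\text{ has a pole at }\lambda\text{ for some initial segment }I\text{ of }\prec\}.$$

### 2.3. Reductions

By Lemma 2, a constraint defined by a symmetry of (2) persists in time. Our results therefore cover the usual reductions to $so(n)$ and $sp(n)$. For $k=2$ we shall also use the $\mathbb Z_2$-reduction [19]
$$DQ_1D=-Q_1,\qquad DQ_2D=Q_2,\qquad D=\mathrm{diag}(D_1,\dots,D_n),\quad D_j=\pm1. \tag{3}$$
Transposing (2) shows that $Q(x,t)\mapsto\overline{Q(-x,-t)}$ is a symmetry. It preserves these reductions.

## 3. The RHP adapted to a sector

Fix any ordering $\prec$. In this section, triangularity refers to $\prec$, and $Z$ is defined from $\prec$ as in Section 2.2. Take the Gauss decomposition
$$S^*S=R^*\Delta R,\qquad Y=SR^{-1},$$
with $R$ unipotent upper triangular and $\Delta$ diagonal. Then
$$Y^*Y=\Delta,\qquad \Delta_j=\frac{p_I}{p_{I\setminus\{j\}}},\qquad \Pi_I=\sum_{i\in I}YE_iY^{-1},\qquad\text{where } I=\{i:i\preceq j\}. \tag{4}$$
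In every strip, $R$ and $\Delta$ are $\mathbf 1+O(\lambda^{-\infty})$. Also $\Delta^*=\Delta$, and $\Delta\ge0$ on $\mathbb R$.

**Lemma 4.** *For some $c>0$ there is a diagonal matrix $\delta$, meromorphic in $\mathrm{Im}\,\mu\ge-c$ and tending to $\mathbf 1$ at infinity there, with $\delta^*\delta=\Delta$ in the strip $|\mathrm{Im}\,\mu|\le c$.*

*Proof.* Let $f=\Delta_j$. Choose $c$ so that $f$ has no zeros or poles in $0<|\mathrm{Im}\,\mu|\le2c$. The contour $\mathrm{Im}\,\mu=c$ consists of $k$ disjoint curves. We remove the winding of $f$ along each curve by a power of $(\lambda-\lambda')/\lambda$, with $\lambda'$ far beyond that curve. The logarithm of the resulting function is holomorphic and $O(\lambda^{-1})$ in $c/2\leq\mathrm{Im}\,\mu\leq2c$.

The Plemelj formula now gives $f=f_+f_-$, with $f_\pm$ meromorphic on the two sides of the contour. Shifting the contour shows that $f_\pm\to1$ at infinity, up to the contour. The identity $f_+=f/f_-$ continues $f_+$ to $\mathrm{Im}\,\mu\ge-c$.

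Since $f^*=f$, the functions $f_+/f_-^*$ and $f_+^*/f_-$ agree in the strip. Together they define a meromorphic function $\varrho$ on $\mathbb C$ that tends to $1$, so $\varrho$ is rational. From $f=\varrho f_-f_-^*$ we get $\varrho\ge0$ on $\mathbb R$. Hence $\varrho=g^*g$ with $g$ rational and $g(\infty)=1$. Take $\delta_j=gf_-^*$. ∎

The next lemma moves all the spectral data off $\Sigma$, except for the poles in $Z\cup\bar Z$.

**Lemma 5.** *The set $Z$ is finite. There are $\varepsilon>0$ and a matrix function $A(\lambda)$, smooth and invertible outside $Z\cup\bar Z$, with the following properties.*

1. *$A^*A=\mathbf 1$.*
2. *In $|\mathrm{Im}\,\mu|<\varepsilon$ we have $A=Y\Gamma$, with $\Gamma$ diagonal and meromorphic.*
3. *$W=A^{-1}\bar\partial A$ is $O(\lambda^{-\infty})$, and is supported in $\varepsilon\le|\mathrm{Im}\,\mu|\le C$ for some $C$. It is strictly upper triangular for $\mathrm{Im}\,\mu>0$ and strictly lower triangular for $\mathrm{Im}\,\mu<0$.*
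4. *$\Psi Ae^{i\mu Jx}\to\mathbf 1$ as $\lambda\to\infty$, for each $x$.*

*Proof.* Choose $\varepsilon<c/3$ so that $S$, $R$ and $\delta^{\pm1}$ have no poles in $0<|\mathrm{Im}\,\mu|\le3\varepsilon$. Let $\chi$ be a smooth function of $\mathrm{Im}\,\mu$, equal to $0$ below $\varepsilon$ and to $1$ above $2\varepsilon$. For $\mathrm{Im}\,\mu>-\varepsilon$ put
$$A=Y\big(\mathbf 1+\chi(R-\mathbf 1)\big)\delta^{-1}.$$
This equals $S\delta^{-1}$ for $\mathrm{Im}\,\mu\ge2\varepsilon$. For $|\mathrm{Im}\,\mu|<\varepsilon$ it equals $Y\delta^{-1}$ and satisfies $A^*A=\mathbf 1$. We extend it to the whole plane by $A=(A^*)^{-1}$. Then $W^*=-W$, and properties 1–4 follow from Lemmas 3 and 4.

There remain finitely many points where $A$ or $A^{-1}$ has a pole. None is real, because $A$ is unitary on $\mathbb R$. Let $\lambda_0$ be such a point with $\mathrm{Im}\,\lambda_0>0$. Put $\zeta=(\lambda-\lambda_0)/(\lambda-\bar\lambda_0)$, so that $\zeta^*\zeta=1$.

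Suppose first that $\lambda_0\notin\Sigma$. Row reduction over the ring of holomorphic germs gives $A=g\,\nu\,\zeta^\kappa$ near $\lambda_0$. Here $g$ is holomorphic and invertible, $\kappa$ is an integer diagonal matrix, and $\nu$ is meromorphic and unipotent, of the triangularity required in property 3. Replace $\nu$ by $\mathbf 1+\chi_1(\nu-\mathbf 1)$, where $\chi_1$ vanishes near $\lambda_0$ and equals $1$ outside a small disc. Make the reflected change at $\bar\lambda_0$. Then multiply $A$ on the right by $\zeta^{-\kappa}$. This removes both singular points and preserves properties 1–4.

Suppose next that $\lambda_0\in\Sigma\setminus Z$. By (4), the complementary rank one projectors $AE_jA^{-1}$ are holomorphic at $\lambda_0$. Choosing holomorphic vectors that span their ranges, we get $A=g\,\zeta^\kappa$ with $g$ holomorphic and invertible. Again we multiply by $\zeta^{-\kappa}$.

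Finally, by (4) every point of $Z$ is a singular point of $A$, so $Z$ is finite. ∎

**Lemma 6.** *There is a rational function $B(y,\lambda)$, smooth in $y$, such that $Ae^{i\mu y}B^{-1}$ is holomorphic and invertible at $Z\cup\bar Z$. It is a fixed product of scalar factors $\zeta^{-1}$, times a fixed number of factors $\mathbf 1+(\zeta-1)P(y)$. Here each $\zeta$ is associated with a point of $Z$, and each $P(y)$ is an orthogonal projector.*

*Proof.* Let $\lambda_0\in Z$ and write $b_P=\mathbf 1+(\zeta-1)P$. By the Smith normal form, $A=\zeta^{-p}g_1\,b_{P_1}\cdots b_{P_q}\,g_2$ near $\lambda_0$, with $g_1,g_2$ holomorphic and invertible and the $P_i$ diagonal projectors.

Let $g$ be holomorphic and invertible at $\lambda_0$, and let $P'$ be the orthogonal projector onto $g(\lambda_0)^{-1}\mathrm{ran}\,P$. Then $b_Pg\,b_{P'}^{-1}$ has zero residue and non-zero determinant at $\lambda_0$. Hence $b_Pg=g'b_{P'}$, with $g'$ holomorphic and invertible.

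Starting from $g=g_2e^{i\mu y}$, we move all the factors to the right in this way. We then repeat the procedure at the other points of $Z$. The ranks of the projectors do not depend on $y$, so each step is smooth in $y$. Since $B^*B=\mathbf 1$, regularity at $\bar Z$ follows by reflection. ∎

Letting the projectors in $B$ be arbitrary gives a compact set $\mathcal B$ of rational functions, which contains every $B(y,\cdot)$. We also put $\|W\|_p=\sup(1+|\lambda|)^p|W|$.

**Lemma 7.** *Let $\mathcal W$ be a set of continuous matrix functions that is compact in every norm $\|\cdot\|_p$. Assume that its members satisfy $W^*=-W$ and vanish for $|\mathrm{Im}\,\mu|<\varepsilon$. For each $W\in\mathcal W$ the problem*
$$\bar\partial m=mW,\qquad m\to\mathbf 1\quad(\lambda\to\infty)$$
*has a unique continuous solution. It satisfies $m^*m=\mathbf 1$ and $m\sim\mathbf 1+\sum m_l\lambda^{-l}$, uniformly on $\mathcal W$. Both $m$, in the supremum norm, and $m_l$ are bounded on $\mathcal W$ and Lipschitz with respect to $\|W\|_{l+2}$.*

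*Proof.* The problem is equivalent to $m=\mathbf 1+\mathcal C_Wm$, where
$$\mathcal C_Wm(\lambda)=\frac1\pi\iint\frac{m(z)W(z)}{\lambda-z}\,d^2z .$$
This operator is compact on the continuous functions on the Riemann sphere, and its norm is $O(\|W\|_3)$.

Suppose $m=\mathcal C_Wm$. Then $\bar\partial(mm^*)=m(W+W^*)m^*=0$ and $mm^*\to0$, so $mm^*=0$. Hence $m=0$ on $\mathbb R$. Since $m$ is holomorphic near $\mathbb R$, it vanishes there too. In any small disc the equation $\bar\partial g=gW$ has an invertible solution, and $mg^{-1}$ is holomorphic. By unique continuation, $m\equiv0$.

So $1-\mathcal C_W$ is invertible, and by compactness the inverses are bounded on $\mathcal W$. The same Liouville argument gives $mm^*=\mathbf 1$ for the solution. Expanding the Cauchy kernel gives the asymptotic series, with $m_l=\pi^{-1}\iint z^{l-1}mW\,d^2z$. The Lipschitz bounds follow from the resolvent identity. ∎

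## 4. Long-time behaviour for jets of order $k$

Put $d(x,t)=\min_s|x-v_st|$.

**Theorem 1.** *For all initial data in $C_c^\infty$, equation (2) has a unique smooth solution on $\mathbb R^2$. The solution and each of its derivatives are bounded on $\mathbb R^2$.*

*Let $B_s$ be the factor of Lemma 6 for the sector $\Omega_s$. Then $Q^{(s)}=Q[B_s]$ is an exact solution of (2). It is rational in $x$, $t$ and the unimodular exponentials $e^{i\lambda_0^ky_j}$, $\lambda_0\in Z_s$. There is $c>0$ such that for every multi-index $\alpha$*
$$|\partial^\alpha(Q-Q^{(s)})|\le C_\alpha e^{-c\,d(x,t)}\qquad\text{in }\overline{\Omega}_s. \tag{5}$$

*Proof.* Fix an ordering. Let $m$ be the solution given by Lemma 7 for
$$W_y=B\,e^{-i\mu y}We^{i\mu y}B^{-1}.$$
The function $W_y$ depends smoothly on $y$ in every norm $\|\cdot\|_p$. So $m$ and its expansion are smooth in $(x,t)$. Put
$$\Phi=mB,\qquad \Psi=\Phi\,e^{-i\mu y}A^{-1}. \tag{6}$$
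Direct differentiation gives $\bar\partial\Psi=0$ outside $Z\cup\bar Z$. By Lemma 6, $\Psi$ is entire and invertible.

Therefore $i\Psi_x\Psi^{-1}=i\Phi_x\Phi^{-1}+\mu\Phi J\Phi^{-1}$ is entire. By Liouville's theorem it equals $(\mu\Phi J\Phi^{-1})_+$. The same argument applies to $t$. Thus
$$i\Phi_x=\mathcal U\Phi-\mu\Phi J,\qquad i\Phi_t=\mathcal V\Phi-\mu\Phi K, \tag{7}$$
where $\mathcal U,\mathcal V$ are built from $Q=Q[\Phi]$. Hence $Q$ solves (2).

At $t=0$, multiply the function $\Psi$ of Section 2.2 by $Ae^{i\mu Jx}B^{-1}$. By Lemmas 5 and 6, the product solves the same $\bar\partial$-problem as $m$. So the two functions called $\Psi$ coincide at $t=0$, and $Q$ has the prescribed initial data. By Lemma 2, $Q$ is unique, and in particular independent of the ordering.

Now restrict $(x,t)$ to the closed set where $y_i\le y_j$ whenever $i\prec j$. By property 3 of Lemma 5, the entries of $e^{-i\mu y}We^{i\mu y}$ are
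$$W_{ij}\,e^{\pm i\mu|y_i-y_j|}\qquad\text{for }\pm\mathrm{Im}\,\mu\geq\varepsilon .$$
The exponentials are bounded by $e^{-\varepsilon|y_i-y_j|}$. Let the numbers $|y_i-y_j|$ range independently over $[0,\infty]$, and let $B$ range over $\mathcal B$. This gives a compact family $\mathcal W$ which contains $0$ and all these $W_y$.

By Lemma 7, each $\Phi_l$ is bounded on this closed set. By (7), each derivative of $Q$ is a polynomial in the $\Phi_l$, so it is bounded too. Finitely many such sets cover $\mathbb R^2$, which proves the global bounds.

Comparing $W_y$ with $0\in\mathcal W$ gives, in $\overline\Omega_s$,
$$\sup_\lambda|m-\mathbf 1|+|m_l|\le C_le^{-c\,d(x,t)}. \tag{8}$$
By Lemma 6, the rational function $iB_xB^{-1}+\mu BJB^{-1}$ has no finite poles, and the same holds for $t$. So $B$ satisfies (7) with potential $Q[B]$. Thus $Q[B]$ solves (2), and its derivatives are the same polynomials in the coefficients of $B$. Now (8) gives (5). Rationality follows from the construction in Lemma 6. ∎

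**Theorem 2.** *The following are equivalent.*

(a) *All the sets $Z_s$ are empty.*

(b) *There are smooth profiles $f_1,\dots,f_r$, decaying exponentially with all derivatives, and $c>0$ such that for every $p$*
$$\sup_x\Big|\partial_x^p\Big(Q(x,t)-\sum_{s=1}^rf_s(x-v_st)\Big)\Big|\le C_pe^{-ct},\qquad t\ge0.$$
*The $(i,j)$ entries of $f_s$ vanish unless $v_{ij}=v_s$.*

(c) *For each $s$ there is $v\in(v_s,v_{s+1})$ such that $\sup_{|x-vt|\le1}|Q(x,t)|=O(t^{-\infty})$ as $t\to+\infty$.*

*Proof.* (a)⇒(b). Now $B=\mathbf 1$. Take a point of a closed sector whose nearest characteristic is $x=v_st$, and put $z=x-v_st$. If $v_{ij}=v_s$, then $y_i-y_j=(a_i-a_j)z$. Otherwise $|y_i-y_j|\ge c't$ for some $c'>0$.

Deleting the entries of the second kind from $W_y$ gives $W^0(z)\in\mathcal W$, with
$$\|W_y-W^0(z)\|_p=O(e^{-ct}),\qquad \|W^0(z)\|_p=O(e^{-c|z|}).$$
The matrix $W^0$ commutes with $v_sJ+K$. By uniqueness, so do the corresponding solution $m^0$ and $Q[m^0]$.

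By Lemma 7 and (7), each $\partial_x^pQ$ differs by $O(e^{-ct})$ from a function of $z$ alone, and that function is $O(e^{-c|z|})$. This applies on both sides of the characteristic. Hence $f_s(z)=\lim_{t\to\infty}Q(z+v_st,t)$ exists, is smooth and has the stated properties. At the point considered, the other profiles are $O(e^{-ct})$. This proves (b).

(b)⇒(c) is immediate.

(c)⇒(a). All derivatives of $Q$ are bounded. So, by interpolation, all its $x$-derivatives at $(vt,t)$ are $O(t^{-\infty})$. By Lemma 1, the same holds for each coefficient of $\Phi E_j\Phi^{-1}-E_j$. By (8), it holds for each coefficient of $BE_jB^{-1}-E_j$.

The latter function lies in a fixed finite-dimensional space of rational functions. It is therefore $O(t^{-\infty})$ on the circle $|\lambda-\lambda_0|=1/t$, for any $\lambda_0\in Z_s$.

On this circle $\mathrm{Im}\,\mu=O(1/t)$. Hence $g=Ae^{i\mu y}B^{-1}$ and $g^{-1}$ are polynomially bounded in $t$ there, and
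$$AE_jA^{-1}=g\,BE_jB^{-1}g^{-1}=gE_jg^{-1}+O(t^{-\infty}).$$
The first term on the right is holomorphic inside the circle. So the principal part of $AE_jA^{-1}$ at $\lambda_0$, which does not depend on $t$, is zero. By (4), this contradicts $\lambda_0\in Z_s$. ∎

## 5. Quadratic bundles

Let $k=2$ and impose (3). The functions $\Psi,T,S,Y$ then satisfy $F(-\lambda)=DF(\lambda)D$, and $\Delta$ and the $p_I$ are even. On the imaginary axis $\bar\lambda=-\lambda$, so there $\Delta$ is real and
$$\Psi^\dagger D\Psi=T^\dagger DT=D,\qquad \Phi^\dagger D\Phi=A^\dagger DA=D\Delta|\Gamma|^2. \tag{9}$$
Write $Q_1=(q_{ij})$. Taking the trace of (2) against $D$ at $\lambda=0$ shows that the mass
$$\int\sum_{D_i=1,\;D_j=-1}(a_i-a_j)|q_{ij}|^2\,dx \tag{10}$$
is conserved. It is definite exactly when the sequence $D_1,\dots,D_n$ is monotone.

**Theorem 3.** *If $D$ is monotone, then every solution with data in $C_c^\infty$ splits into free pulses as in Theorem 2(b).*

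*Proof.* We may assume $D_j=1$ for $j\le p$ and $D_j=-1$ for $j>p$. The column span $V_I(\lambda)$ of $S_I$ extends to a holomorphic map from $\mathbb C$ to a Grassmannian. The matrix $\Pi_I$ projects onto $V_I(\lambda)$ along $V_I(\bar\lambda)^\perp$. For imaginary $\lambda_0$ we have $V_I(\bar\lambda_0)=DV_I(\lambda_0)$. So $\Pi_I$ is regular at $\lambda_0$ if the form $u^\dagger Du$ is non-degenerate on $V_I(\lambda_0)$.

Put $I'=I\cap\{1,\dots,p\}$ and $I''=I\setminus I'$. The triangularity of $S$ and $TS$, in the original order of the indices, gives
$$V_{I'}\subset\mathrm{span}(e_1,\dots,e_p),\qquad V_{I''}\subset T^{-1}\mathrm{span}(e_{p+1},\dots,e_n).$$
By continuity these inclusions hold at every $\lambda$. By (9), the form is positive definite on $V_{I'}(\lambda_0)$ and negative definite on $V_{I''}(\lambda_0)$.

These two subspaces therefore meet trivially, and their sum is $V_I(\lambda_0)$. The form has signature $(|I'|,|I''|)$ on it, so it is non-degenerate. Hence all $Z_s$ are empty. ∎

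For general $D$, let $\Delta^{(s)}$ be the matrix (4) for $\Omega_s$, regarded as a function of $\mu$. Define the finite numbers
$$\ell^{(s)}_j=\mathrm{meas}\{\mu<0:\Delta^{(s)}_j(\mu)<0\},\qquad \sigma=\sum_{s=1}^{r-1}(v_{s+1}-v_s)\sum_{j=1}^n\ell_j^{(s)} .$$
Thus $\sigma>0$ exactly when, for some initial segment $I$ of one of these sectors, $p_I$ takes a negative value on the imaginary axis. Put $\mathcal M(t)=\int\mathrm{tr}\,Q_1^\dagger Q_1\,dx$.

**Theorem 4.** (i) *If $\sigma>0$, then $C^{-1}t\le\mathcal M(t)\le Ct$ for some $C$ and all large $t$.*

(ii) *If $D$ is a linear combination of $J$, $K$ and $\mathbf 1$, then for all data in $C_c^\infty$*
$$\lim_{\tau\to\infty}\frac2{\tau^2}\int_0^\tau\mathcal M(t)\,dt=\sigma. \tag{11}$$

*Proof.* (i) The upper bound follows from Theorem 1 and Lemma 2.

For the lower bound, choose $s$, $j$ and an imaginary $\lambda_1$ with $\Delta_j^{(s)}(\lambda_1)<0$, such that $Y$ and $\Gamma$ are regular and invertible at $\lambda_1$. It suffices to bound $\int_x^{x+1}|Q_1|^2$ from below at all points of $\Omega_s$ where $d(x,t)$ is large.

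Suppose instead that these integrals tend to zero along a sequence with $d\to\infty$. By Theorem 1 and the Arzelà–Ascoli theorem, $Q_1$ and all its $x$-derivatives tend to zero along this sequence. Passing to a subsequence, we may assume $B\to B_\infty\in\mathcal B$.

When $Q_1\equiv0$, the series $\xi$ of Lemma 1 commutes with $D$, by its uniqueness. So the coefficients of $\Phi D\Phi^{-1}-D=\xi D\xi^{-1}-D$ are differential polynomials in which every monomial contains $Q_1$ or one of its derivatives. They tend to zero along our sequence. By (8), $B_\infty$ commutes with $D$.

Passing to the limit in (9) now gives $B_\infty^\dagger B_\infty=\Delta|\Gamma|^2$ at $\lambda_1$. This is impossible, since $\Delta_j(\lambda_1)<0$.

(ii) Let $G=\{g:g^\dagger Dg=D\}$, and split matrices into blocks according to the signs in $D$. For $g\in G$ we have
$$|\det g_{++}|\ge1,\qquad \|g_{++}^{-1}g_{+-}\|<1,\qquad \|g_{-+}g_{++}^{-1}\|<1.$$
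Hence $(gg')_{++}=g_{++}(\mathbf 1+X)g'_{++}$ with $\|X\|<1$. Put $\vartheta(g)=\arg\det g_{++}$. Along any paths in $G$, the increment of $\vartheta(gg')$ then differs from the sum of the increments of $\vartheta(g)$ and $\vartheta(g')$ by at most $n\pi$.

Let $\theta(x,t,\mu)$, $\mu\le0$, be a continuous branch of $\vartheta(\Psi(x,t,i\sqrt{-\mu}))$. Fix $s$, drop the superscript $(s)$, and put $\rho=\sqrt{x^2+t^2}$. We claim that in $\overline\Omega_s$
$$\theta(x,t,0)=\sum_jD_j\ell_jy_j+o(\rho). \tag{12}$$

*Step 1.* Let $[\mu_1,\mu_2]$ be an interval on which $Y$, $\Gamma$ and $\Delta$ are regular and invertible. By (9) and Sylvester's law, there is a permutation matrix $w$ with $w^\dagger(D\,\mathrm{sgn}\Delta)w=D$. Put $H=|\Delta|^{-1/2}|\Gamma|^{-1}w$. By (6),
$$\Psi=(\Phi H)\,(w^{-1}e^{-i\mu y}w)\,(AH)^{-1}, \tag{13}$$
and all three factors lie in $G$. Near the interval, $\Phi$ is holomorphic in $\lambda$ and bounded uniformly in $\overline\Omega_s$. So the outer factors have bounded increments of $\vartheta$, and
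$$\theta(x,t,\mu_2)-\theta(x,t,\mu_1)=-(\mu_2-\mu_1)\sum_{D_j\Delta_j>0}y_j+O(1).$$

*Step 2.* Choose $L$ so large that $\Delta>0$ for $\mu\le-L$, and $\Phi H$, with $w=\mathbf 1$, is close to $\mathbf 1$ throughout $\overline\Omega_s$ at $\mu=-L$. Applying (13) along the segment from the origin to $(x,t)$ gives
$$\theta(x,t,-L)=L\sum_{D_j>0}y_j+O(1).$$

*Step 3.* Cut this segment into pieces of length at most $l$. Since $Q$ is bounded, the propagators of (1) over the pieces are equicontinuous in $\mu\in[-L,0]$. So there is $\eta(l)>0$ such that their increments of $\vartheta$ at $\mu$ and $\mu'$ differ by at most $1$ whenever $|\mu-\mu'|\le\eta(l)$. For such $\mu,\mu'$,
$$|\theta(x,t,\mu)-\theta(x,t,\mu')|\le(2n\pi+1)(\rho/l+1)+C.$$

Use Step 3 near the finitely many exceptional points of $[-L,0]$, and Step 1 between them. Then let $\rho\to\infty$, shrink the neighbourhoods, and let $l\to\infty$. This gives
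$$\theta(x,t,0)=\int_{-L}^0\Big(\sum_{D_j>0}y_j-\sum_{D_j\Delta_j>0}y_j\Big)d\mu+o(\rho),$$
which is (12). Sylvester's law also gives $\sum_j D_j\ell_j=0$.

At $\lambda=0$ the matrices $\mathcal U$ and $\mathcal V$ commute with $D$. Liouville's formula for determinants yields
$$\theta_x=\sum_{D_i=1,\,D_j=-1}(a_i-a_j)|q_{ij}|^2,\qquad \theta_t=\sum_{D_i=1,\,D_j=-1}(b_i-b_j)|q_{ij}|^2 .$$
Write $D=\beta_0\mathbf 1+\beta_1J+\beta_2K$ and $\partial_D=\beta_1\partial_x+\beta_2\partial_t$. Then
$$\partial_D\theta=\mathrm{tr}\,Q_1^\dagger Q_1,\qquad \partial_D\sum_jD_j\ell_jy_j=\sum_j\ell_j .$$
Apply Green's formula to the triangle $\Omega_s\cap\{t<\tau\}$ and use (12). The integral of $\mathrm{tr}\,Q_1^\dagger Q_1$ over the triangle equals
$$\tfrac12\tau^2(v_{s+1}-v_s)\sum_j\ell_j+o(\tau^2).$$
The two outer sectors contribute $O(\tau)$, by Lemma 2 and Theorem 1. Summing over $s$ proves (11). ∎

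## 6. The new 4-wave interactions – an example

In [5] the Lax pair takes values in $so(5)$, and
$$\mathcal U=\lambda^2J-\lambda[J,Q_1]-[J,Q_2]+\tfrac12\mathrm{ad}_{Q_1}^2J,\qquad J=\alpha_1H_{e_1}+\alpha_2H_{e_2}.$$
The operator $\mathcal V$ is obtained by replacing $J$ with an independent Cartan element $K$. Our $\alpha_1,\alpha_2$ are called $a_1,a_2$ in [5]. We assume that $J$ is regular, that is, $\alpha_1\alpha_2(\alpha_1^2-\alpha_2^2)\ne0$.

The waves $u_1,u_2,u_3$ are the components of $Q_1$ along the roots $e_1-e_2$, $e_2$, $e_1+e_2$. The wave $u_4$ is the component of $Q_2$ along $e_1$. The wave with root $\gamma$ has velocity $-\gamma(K)/\gamma(J)$, and these four velocities $c_1,\dots,c_4$ are distinct.

We take the Lax pair, with the two reductions imposed on it in [5], as the definition of the system. For either sign in the Hermitian reduction, these reductions amount to $\mathcal U^*=\mathcal U$ and $\mathcal V^*=\mathcal V$, together with the grading by $\exp(i\pi H_{e_2})$.

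**Theorem 5.** *Consider these 4-wave equations with data in $C_c^\infty$. Every solution is global and bounded with all derivatives.*

(i) *If $|\alpha_2|>|\alpha_1|$, then for every solution there are smooth, exponentially decaying profiles $f_j$ with*
$$u_j(x,t)=f_j(x-c_jt)+O(e^{-ct}),\qquad j=1,\dots,4,$$
*uniformly in $x$ as $t\to+\infty$.*

(ii) *If $|\alpha_2|<|\alpha_1|$, there is a non-empty open set of data for which*
$$C^{-1}t\le\int\big(|u_1|^2+|u_2|^2+|u_3|^2\big)\,dx\le Ct\qquad\text{for large }t .$$
*For all data, the mean growth rate in the spinor representation is given by (11).*

*Proof.* After a Weyl transformation we may assume $\alpha_1,\alpha_2>0$. We use the spinor representation $so(5)\simeq sp(4)$, with weights $\frac12(\pm e_1\pm e_2)$. In it $J$ has simple spectrum, and the grading is (3), with $D_j$ the sign of $e_2$ in the $j$-th weight. Theorem 1 applies. Also, $D$ lies in the Cartan subalgebra, which is spanned by $J$ and $K$, so (11) holds.

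If $\alpha_2>\alpha_1$, ordering the weights by their values on $J$ gives $D=\mathrm{diag}(1,1,-1,-1)$. Theorem 3 then proves (i).

If $\alpha_1>\alpha_2$, we get $D=\mathrm{diag}(1,-1,1,-1)$. The wave $u_1$ occupies the entry $(2,3)$, and $u_4$ occupies the entries $(1,3)$ and $(2,4)$. The second column of $S$ is $(-T_{12}/T_{11},1,0,0)^T$. So on the imaginary axis
$$p_{\{2\}}=1-|T_{12}/T_{11}|^2 .$$

The points $(a_j,b_j)$ are the vertices of a non-degenerate parallelogram. Hence $y_2$ is the smallest of the $y_j$ in some sector, lying either in $t>0$ or in $t<0$. Theorem 4, applied if necessary with $(t,K)$ replaced by $(-t,-K)$, gives linear growth in that time direction whenever
$$|T_{12}(i\eta)|>|T_{11}(i\eta)|\quad\text{for some }\eta>0. \tag{14}$$
This is an open condition on the data. The symmetry $Q\mapsto\overline{Q(-x,-t)}$ exchanges the two time directions. So it remains to find data satisfying (14).

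Fix $\eta>0$ and put $\mu_0=-\eta^2$. Place a pure $u_1$-pulse to the left of a pure $u_4$-pulse, with disjoint supports. If their scattering matrices are $T'$ and $T''$, then $T=T''T'$. The block structure gives
$$T_{11}=T''_{11},\qquad T_{12}=T''_{13}T'_{32}.$$

Choose $u_4$ so that $\mathcal U_{13}=g(x)e^{-i\mu_0(a_1-a_3)x}$, with $g$ real and $\int g=\pi/2$. At $\lambda=i\eta$, the block of $T''$ with indices $1,3$ is then
$$\exp\Big(-\frac{i\pi}2\begin{pmatrix}0&1\\1&0\end{pmatrix}\Big).$$
Thus $T''_{11}=0$ and $|T''_{13}|=1$.

To first order in $u_1$, the entry $T'_{32}(i\eta)$ is a non-zero multiple of a Fourier coefficient of $\bar u_1$. It is therefore non-zero for suitable, arbitrarily small $u_1$. These data satisfy (14). ∎

The same example, without the fourth row and column, proves linear growth for the $sl(3)$ quadratic 3-wave system of [4] with our Hermitian reduction. There $D=\mathrm{diag}(1,-1,1)$.

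## 7. Discussion and conclusions

The Lax representation of [5] leads to a description of the long-time dynamics for all smooth compactly supported data. For every degree $k$, the waves separate exponentially fast exactly when the relevant projectors $\Pi_I$ have no poles on the non-real rays of $\Sigma$. For $k=1$ there are no such rays, so the obstruction appears only for the new equations.

In the 4-wave system with $|\alpha_2|<|\alpha_1|$, an arbitrarily weak $u_1$-pulse can turn a suitable $u_4$-pulse into a permanent source of waves. The amplitudes stay bounded and the signed mass (10) is conserved, so its positive and negative parts grow at equal rates. The mean density of the waves produced in $\Omega_s$ is the spectral quantity $\sum_j\ell_j^{(s)}$.

Three questions remain open:

- Compact support was used to continue $S$ meromorphically, and we have not treated general Schwartz data.
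- Formula (11) is a time average. We have not shown that $\mathcal M(t)/t$ itself converges.
- If some $Z_s$ is non-empty but $\sigma=0$, Theorem 2 excludes rapid splitting and (11), where it applies, excludes linear growth. The precise decay is then governed by the explicit solutions $Q^{(s)}$, which we have not analysed further.
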